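\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Pd}{\check{\mathbb P}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

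\title[A fifteen-line counterexample]{A fifteen-line counterexample to the higher order analogue of Terao's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperplane arrangement is $m$-free if its module of differential operators of order $m$ is free. Terao's Conjecture asserts that $1$-freeness depends only on the intersection lattice. We show that the corresponding statement for complex arrangements is false for every $m\geq2$ and in every dimension at least three. The basic example is a connected family of free arrangements of fifteen lines with constant lattice. Its general member is $m$-free for all $m$, while its special members fail to be $m$-free exactly for $m=2,3,4,5$. For $m\geq3$ we obtain supersolvable counterexamples, and for $m\geq5$ counterexamples defined over $\QQ$. The proofs rest on a cohomological criterion for the $m$-freeness of an arbitrary line arrangement.
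\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_1,\dots,x_\ell]$, and let $\cA:f=0$ be a central arrangement of $d$ hyperplanes in $\CC^\ell$, where $f=\prod_{H\in\cA}\alpha_H$. The module of $\cA$-differential operators of order $m$ is
\[
D^{(m)}(\cA)=\Big\{\theta=\sum_{|c|=m}g_c\,\partial^c\;:\;g_c\in S,\ \ \theta(fS)\subset fS\Big\}.
\]
These modules were introduced by Holm \cite{HolmThesis,Holm}, who showed that their direct sum is the ring $\mathcal D(\cA)$ of all differential operators preserving the ideal $fS$. The arrangement is called \emph{$m$-free} if $D^{(m)}(\cA)$ is a free $S$-module. For $\ell=3$ we view $\cA$ as a line arrangement in $\PP^2$, and we write $n_k$ for its number of $k$-fold points.

The module $D^{(1)}(\cA)$ consists of the logarithmic derivations, so $1$-freeness is freeness in the usual sense. According to Terao's Conjecture \cite[Conjecture~4.138]{OT}, this property depends only on the intersection lattice. Over $\CC$ the conjecture is open. It has been verified for at most twenty lines \cite{BK,AS,MSS,Twenty}, and Tsujie \cite{Tsujie} has disproved it over $\FF_{121}$. The same problem arises in each order.

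\begin{question}\label{q:main}
Fix $m\geq1$. If $\cA$ and $\cB$ are arrangements in $\CC^\ell$ with isomorphic intersection lattices and $\cA$ is $m$-free, is $\cB$ also $m$-free?
\end{question}

The answer is positive in the following cases. Arrangements in $\CC^2$ are $m$-free for all $m$ \cite{HolmThesis}. A generic arrangement with $d>\ell\geq3$ is $m$-free exactly when $m\geq d-\ell+1$ \cite{HolmThesis,NOS}. For $\ell=3$, Nakashima \cite{Nakashima} proved that every arrangement is $m$-free for $m\geq d-2$, and that in this range the lattice also determines the degrees of a basis. On the other hand, Abe and Nakashima \cite{AN} found free arrangements which are not $2$-free.

In this note we answer Question~\ref{q:main} negatively for every $m\geq2$. Put
\[
T=\{t\in\CC\;:\;t\,(t^6-1)(t^6-4t^3-1)(t^6+4t^3-1)\neq0\},
\]
and note that $2$ and $i=\sqrt{-1}$ belong to $T$. For $t\in T$, let $\cA_t$ be the arrangement of all lines joining two of the six points
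\begin{equation}\label{eq:six}
P_\pm=(0:1:\pm t),\qquad Q_\pm=(\pm t:0:1),\qquad R_\pm=(1:\pm t:0).
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
The following statements hold for $t\in T$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The arrangement $\cA_t$ has fifteen lines. Its intersection lattice is independent of $t$, with $(n_2,n_3,n_5)=(27,6,6)$.
\item The arrangement $\cA_t$ is free with exponents $(1,7,7)$.
\item If $t^6\neq-1$, then $\cA_t$ is $m$-free for every $m\geq1$.
\item If $t^6=-1$, then $\cA_t$ is $m$-free if and only if $m\notin\{2,3,4,5\}$.
\end{enumerate}
\end{theorem}

Our second result moves any counterexample from one order to the next.

\begin{theorem}\label{thm:shift}
Let $\cA$ be a nonempty line arrangement and $O$ a point lying on none of its lines. Let $\widehat\cA$ be obtained by adding $k\geq1$ lines through $O$ whose union contains all the multiple points of $\cA$. Then, for every $m\geq1$, the arrangement $\widehat\cA$ is $(m+1)$-free if and only if $\cA$ is $m$-free.
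\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $m\geq2$ and $\ell\geq3$ there are two free arrangements in $\CC^\ell$ with isomorphic intersection lattices, such that the first is $j$-free for all $j\geq1$ and the second is not $m$-free. For $m\geq3$ they can be chosen supersolvable.
\item The intersection lattice does not determine whether $\mathcal D(\cA)$ is a free left $S$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:shift}, choose $O$ off all lines joining two multiple points of $\cA$, and add exactly the lines from $O$ to the multiple points. Each new line passes through one multiple point of $\cA$ and meets the remaining lines of $\cA$ in double points. So the lattice of $\cA$ determines that of $\widehat\cA$. Moreover $O$ is a modular point, hence $\widehat\cA$ is supersolvable, and in particular free. Applying this construction $m-2$ times to $\cA_2$ and to $\cA_i$ gives (a) for $\ell=3$.

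For $\ell>3$, take the product with the Boolean arrangement in $\CC^{\ell-3}$. This suffices because a product is $m$-free if and only if both factors are $j$-free for $1\leq j\leq m$, see \cite{AN}. Part (b) follows from (a), since a finitely generated graded direct summand of a free $S$-module is free.
\end{proof}

The equation $t^6=-1$ says that the six points \eqref{eq:six} lie on a conic. A conic through six multiple points also underlies Ziegler's pair \cite{Ziegler} of arrangements with the same lattice and different derivation modules. Dimca and Pokora \cite{DP} recently gave another such pair, in which the stability of the logarithmic bundle changes. None of those four arrangements is free, whereas in our family the conic has no effect on the derivation module and is first detected in order two. We use the pair of \cite{DP} in Section~\ref{sec:more} to get counterexamples over $\QQ$ for all $m\geq5$.

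A one-parameter family of free arrangements of fifteen lines with exponents $(1,7,7)$ already appears in \cite[Section~7]{ACKN}, and we claim no novelty for parts (1) and (2) of Theorem~\ref{thm:main}. We know of no earlier negative answer to Question~\ref{q:main} in any order. The case $m=1$ is not settled here.

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Differential operators and the associated bundles}
From now on $\ell=3$. Let $V=\CC^3$, let $\PP^2$ be the plane of lines in $V$, and let $\Pd^2$ be the dual plane. Put $U=T_{\PP^2}(-1)$. The Euler sequence gives
\begin{equation}\label{eq:euler}
0\longrightarrow\Sym^{j-1}V\otimes\cO(-1)\longrightarrow\Sym^jV\otimes\cO\longrightarrow\Sym^jU\longrightarrow0,
\end{equation}
where negative symmetric powers are zero. In particular $H^0(\Sym^jU)=\Sym^jV$, and $H^1((\Sym^jU)(a))=0$ for $a\geq0$.

Consider the flag variety $\FF=\{(x,\xi):\xi(x)=0\}\subset\PP^2\times\Pd^2$, with projections $p$ to $\PP^2$ and $q$ to $\Pd^2$. Both are $\PP^1$-bundles, so $q^*$ is exact. The usual formulas for a projective bundle, together with $U^\vee\cong U(-1)$, give $SL(V)$-equivariant isomorphisms
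\begin{equation}\label{eq:direct}
p_*q^*\cO(j)=\Sym^jU,\qquad R^1p_*q^*\cO(j)=(\Sym^{-j-2}U)(j+1)\qquad(j\in\mathbb Z).
\end{equation}

Let $\cA$ be a nonempty arrangement of $d$ lines, and let $Z\subset\Pd^2$ be the set of dual points. For $b\geq0$ we set
\[
W_b=W_b(\cA)=p_*q^*\cI_Z(b)=\ker\Big(\Sym^bU\longrightarrow\bigoplus_{H\in\cA}\cO_H\Big),
\]
where the component indexed by $H$ is induced by $\alpha_H:U|_H\to\cO_H$. This is a reflexive sheaf, hence a vector bundle, of rank $b+1$. Clearly $W_0=\cO(-d)$. The case $b=1$ is the construction of Faenzi and Vall\`es \cite{FV}: the bundle $W_1$ is the sheaf associated to $D^{(1)}(\cA)/S\theta_E$, where $\theta_E$ is the Euler derivation and derivations are graded by the degree of their coefficients. Its Chern classes are well known:
\begin{equation}\label{eq:chern}
c_1(W_1)=1-d,\qquad c_2(W_1)=\sum_{k\geq2}(k-1)n_k-(d-1).
\end{equation}
The arrangement is free with exponents $(1,d_1,d_2)$ if and only if $W_1\cong\cO(-d_1)\oplus\cO(-d_2)$. Related constructions for $b>1$ occur in the study of unexpected curves \cite{MT}.

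Let $O\in\PP^2$ be a point and $L\subset\Pd^2$ its dual line. Then $q^{-1}(L)$ is the blow-up of $\PP^2$ at $O$, and
\begin{equation}\label{eq:G}
\cG_j:=p_*q^*\cO_L(j)=
\begin{cases}
\cO(j)&\text{if }j\leq0,\\
\cI_O^{\,j}(j)&\text{if }j>0.
\end{cases}
\end{equation}
A point of multiplicity $j$ imposes independent conditions on forms of degree at least $j-1$. Hence
\begin{equation}\label{eq:Gvan}
H^1(\cG_j(a))=0\qquad\text{for all }j\in\mathbb Z\text{ and }a\geq0.
\end{equation}

Our main tool is the following criterion. The ideal $J$ in its proof is the analogue, for an arbitrary arrangement, of the ideal studied by Haiman \cite{Haiman} for the braid arrangement.

\begin{theorem}\label{thm:criterion}
Let $m\geq1$. A line arrangement $\cA$ is $m$-free if and only if
\[
H^1(\PP^2,W_b(a))=0\qquad\text{for all integers $a,b$ with }1\leq b\leq m\leq a+b.
\]
\end{theorem}

\begin{proof}
Let $B=S[y_1,y_2,y_3]$, bigraded by the degrees in $x$ and in $y$, and put
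\[
J_H=(\alpha_H(x),\alpha_H(y)),\qquad J=\bigcap_{H\in\cA}J_H.
\]
For a bigraded $B$-module $K$, we write $K_{k,m}$ for the part of bidegree $(k,m)$, and $K_m$ for the graded $S$-module $\bigoplus_kK_{k,m}$.

\smallskip
\emph{Step 1: $\cA$ is $m$-free if and only if $J_m$ is free.}
An operator $\theta=\sum_{|c|=m}g_c\partial^c$ is the same thing as an $S$-linear map $B_m\to S$, namely $y^c\mapsto c!\,g_c$. By a result of Holm, see \cite[Corollary~2.5]{AN}, $\theta$ lies in $D^{(m)}(\cA)$ if and only if $\theta(\alpha_Hg)\in\alpha_HS$ for all $H\in\cA$ and all forms $g$ of degree $m-1$. In our notation this reads $\theta((J_H)_m)\subset\alpha_HS$ for all $H$. As $(f/\alpha_H)J_H\subset J\subset J_H$, it is equivalent to $\theta(J_m)\subset fS$.

Since $fB_m\subset J_m$, every homomorphism $\varphi:J_m\to fS$ extends uniquely to $B_m\to S$, by $g\mapsto\varphi(fg)/f$. Thus $D^{(m)}(\cA)\cong\operatorname{Hom}_S(J_m,S)$. Finally, $J_m$ is reflexive, being the intersection of the free submodules $(J_H)_m$ of full rank in $B_m$. The claim follows.

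\smallskip
\emph{Step 2: an action of $\mathfrak{sl}_2$.}
Put $M=\bigoplus_HB/J_H$, and define $C$ by the exact sequence
\[
0\longrightarrow J\longrightarrow B\longrightarrow M\longrightarrow C\longrightarrow0.
\]
Let $\fm=(x_1,x_2,x_3)\subset S$, and let $N\subset C$ be the submodule of elements killed by a power of $\fm$. The $S$-modules $B_m$ and $M_m$ have depth $3$ and $2$, respectively. If $\cJ_m$ denotes the sheaf associated to $J_m$, we therefore have
\begin{equation}\label{eq:N}
N_m=H^0_\fm(C_m)\cong H^1_\fm((B/J)_m)\cong H^2_\fm(J_m)=\bigoplus_kH^1(\cJ_m(k)).
\end{equation}
The reflexive module $J_m$ has depth at least $2$. So it is free if and only if $N_m=0$.

The derivations
\[
e=\sum_jx_j\frac{\partial}{\partial y_j},\qquad e'=\sum_jy_j\frac{\partial}{\partial x_j}
\]
generate a copy of $\mathfrak{sl}_2$ and preserve each $J_H$. Hence they act on $J$, $M$ and $C$. They also preserve $N$. Indeed, if $\fm^sc=0$, $g\in\fm^{s+1}$ and $\delta\in\{e,e'\}$, then $g\,\delta(c)=\delta(gc)-\delta(g)c=0$.

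In each total degree, $N$ is thus a finite-dimensional $\mathfrak{sl}_2$-module, in which $N_{k,m}$ has weight $k-m$. A highest weight vector has bidegree $(a+b,b)$ with $a,b\geq0$. The irreducible module which it generates lives exactly in the $y$-degrees $b,b+1,\dots,a+b$. Also $N_0=0$, because $J_0=fS$. By complete reducibility, $N_m=0$ if and only if
\begin{equation}\label{eq:hw}
\ker\big(e:N_{a+b,b}\to N_{a+b+1,b-1}\big)=0\qquad\text{whenever }1\leq b\leq m\leq a+b.
\end{equation}

\smallskip
\emph{Step 3: the kernel in \eqref{eq:hw} is $H^1(W_b(a))$.}
The operator $e$ is $S$-linear, so the isomorphisms \eqref{eq:N} commute with it. We claim that for $b\geq1$ there is an exact sequence
\begin{equation}\label{eq:filtration}
0\longrightarrow W_b(-b)\longrightarrow\cJ_b\stackrel{e}{\longrightarrow}\cJ_{b-1}(1)\longrightarrow0.
\end{equation}
On the chart $x_3=1$, replace the variables $y$ by $v_1=y_1-x_1y_3$, $v_2=y_2-x_2y_3$ and $w=y_3$. Then $e=\partial/\partial w$, and $J_H$ is generated by $\alpha_H(x)$ and $\alpha_H(v_1,v_2,0)$, which do not involve $w$. So a polynomial in $w$ lies in $J$ if and only if its coefficients do, and $e$ is surjective on this chart. The other charts are alike.

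The kernel of $e$ on $\cO\otimes\Sym^bV^*$ is $\Sym^b(U^\vee)$, whose fibre at $x$ consists of the forms of degree $b$ on $V/x$. A local section of it lies in $\cJ_b$ if and only if, for each $H$ and each $x\in H$, its value vanishes on the line $H/x=\ker(\alpha_H:V/x\to\CC)$. Under $U^\vee\cong U(-1)$ these are the conditions defining $W_b(-b)$. This proves \eqref{eq:filtration}.

Now twist \eqref{eq:filtration} by $a+b$, with $a\geq0$. On global sections, $e$ becomes the map $J_{a+b,b}\to J_{a+b+1,b-1}$. It is surjective, since in a finite-dimensional $\mathfrak{sl}_2$-module the raising operator maps the weight space of weight $a\geq0$ onto that of weight $a+2$. The long exact cohomology sequence then identifies $H^1(W_b(a))$ with the kernel in \eqref{eq:hw}.
\end{proof}

\subsection{The lattice}
Let $G\subset GL(V)$ be the group generated by the sign changes and the cyclic permutations of the coordinates. It preserves the set \eqref{eq:six}, and hence the arrangement $\cA_t$.

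\begin{lemma}\label{lem:lattice}
Let $t\in T$. No three of the points \eqref{eq:six} are collinear, and they are the quintuple points of $\cA_t$. There are six triple points, given by the two triples of lines
\[
P_+P_-,\quad Q_+R_\gamma,\quad Q_-R_{-\gamma}\qquad(\gamma=\pm)
\]
and their images under cyclic permutation of the letters $P,Q,R$. The remaining $27$ multiple points are double. The points \eqref{eq:six} lie on a conic if and only if $t^6=-1$, and then this conic is unique and smooth.
\end{lemma}

\begin{proof}
The lines $P_+P_-$, $Q_+Q_-$, $R_+R_-$ are the coordinate lines, and each contains only two of the six points. The determinant of $P_\varepsilon,Q_\delta,R_\gamma$ is $1+\varepsilon\delta\gamma t^3\neq0$. So no three of the points are collinear, and there are fifteen lines, five through each point.

The lines through any other point join pairwise disjoint pairs. Hence we only have to decide which of the fifteen partitions of the six points into three pairs give concurrent lines. One partition gives the coordinate triangle. Six partitions contain exactly one coordinate line, and these are the ones in the statement. They give concurrent lines, because the reflection $x_1\mapsto-x_1$ fixes $P_+P_-$ pointwise and exchanges $Q_+R_\gamma$ with $Q_-R_{-\gamma}$. The last eight partitions are $\{P_\varepsilon Q_{-\delta},\,Q_\delta R_{-\gamma},\,R_\gamma P_{-\varepsilon}\}$, and the coefficients of these three lines have determinant
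\[
\begin{vmatrix}
1&-\varepsilon\delta t^2&\delta t\\
\gamma t&1&-\delta\gamma t^2\\
-\gamma\varepsilon t^2&\varepsilon t&1
\end{vmatrix}
=1+4\varepsilon\delta\gamma t^3-t^6\neq0.
\]
Therefore $n_5=n_3=6$ and $n_2=105-60-18=27$.

A quadratic form vanishing at the six points has no mixed terms, as one sees by comparing the two signs. The form $\lambda_1x_1^2+\lambda_2x_2^2+\lambda_3x_3^2$ vanishes at them if and only if
\[
\lambda_1=-t^2\lambda_2,\qquad\lambda_2=-t^2\lambda_3,\qquad\lambda_3=-t^2\lambda_1.
\]
This gives the last assertion.
\end{proof}

\subsection{The bundle $W_1$}

\begin{proposition}\label{prop:W1}
For every $t\in T$ we have $W_1(\cA_t)\cong\cO(-7)^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:chern} and Lemma~\ref{lem:lattice}, $c_1(W_1)=-14$ and $c_2(W_1)=27+12+24-14=49$.

A section of $W_1(5)$ is a section of $T_{\PP^2}(4)$ tangent to all the lines of $\cA_t$. On such a line $H$ it restricts to a section of $T_H(4)=\cO_H(6)$ which vanishes at the multiple points. Each of the twelve lines other than the coordinate lines carries seven multiple points: two quintuple, one triple and four double. So the section vanishes along these twelve lines. As $H^0(U(-7))=0$, we get $H^0(W_1(5))=0$.

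Suppose that $W_1(6)$ has a nonzero section. Since $H^0(W_1(5))=0$, its zero scheme is finite, of length $c_2(W_1(6))=1$. Call this point $X$. The exact sequence
\[
0\longrightarrow\cO\longrightarrow W_1(6)\longrightarrow\cI_X(-2)\longrightarrow0
\]
shows that the section is unique up to a scalar, so $X$ is fixed by $G$. This is impossible, because the common fixed points of the sign changes are the three coordinate points, and $G$ permutes them cyclically. Hence $H^0(W_1(6))=0$.

The bundle $W_1(7)$ has $c_1=c_2=0$, so its Euler characteristic is $2$. By Serre duality, $h^2(W_1(7))=h^0(W_1(4))=0$. Thus $W_1(7)$ has a nonzero section, whose zero scheme is finite of length $c_2=0$. It follows that $W_1(7)$ is an extension of $\cO$ by $\cO$, and so it is trivial.
\end{proof}

\subsection{The bundles $W_b$ for $b\geq2$, and the end of the proof}
The next computation applies to any six points with no three on a line.

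\begin{proposition}\label{prop:Wb}
Let $\cA$ consist of the fifteen lines joining six points of $\PP^2$, no three of which are collinear. Then $W_2$, $W_3$ and $W_4$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
\toprule
the six points&$W_2$&$W_3$&$W_4$\\
\midrule
not on a conic&$\cO(-4)^3$&$\cO(-2)^3\oplus\cO(-3)$&$\cO(-1)^5$\\
on a conic&$\cO(-3)\oplus\Omega^1_{\PP^2}(-3)$&$\cO(-2)^3\oplus\cO(-3)$&$\cO(-1)^5$\\
\bottomrule
\end{tabular}
\end{center}
Moreover, $H^1(W_b(a))=0$ for $b\geq5$ and $a\geq0$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_6\in V$ represent the six points, and let $L_1,\dots,L_6\subset\Pd^2$ be the dual lines. Their union is a nodal sextic, and $Z$ is its set of nodes. This gives
\begin{equation}\label{eq:star}
0\longrightarrow\cO(-6)\longrightarrow\cI_Z\longrightarrow\bigoplus_{s=1}^6\cO_{L_s}(-5)\longrightarrow0.
\end{equation}
Twist by $b$ and apply $p_*q^*$, using \eqref{eq:direct} and \eqref{eq:G}. For $b\geq5$ we find that $W_b$ contains $\Sym^{b-6}U$, and that the quotient is a sum of six sheaves of the form $\cG_{b-5}$. The last assertion follows from \eqref{eq:euler} and \eqref{eq:Gvan}.

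Let now $2\leq b\leq4$ and $j=4-b$. In this case we obtain
\[
W_b(5-b)=\ker\big(\psi:\cO^6\longrightarrow\Sym^jU\big),
\]
where $\psi$ is a twist of the connecting homomorphism. To identify its $s$-th component $\psi_s\in\Sym^jV$, consider the subsheaf $\cO(-5)\subset\cI_Z$ generated by the equation of the five lines other than $L_s$. It gives a subsequence
\[
0\longrightarrow\cO(-6)\longrightarrow\cO(-5)\longrightarrow\cO_{L_s}(-5)\longrightarrow0
\]
of \eqref{eq:star}, and $\psi_s$ comes from the connecting homomorphism of this subsequence. Since $p_*q^*\cO(b-5)=0$, we have $\psi_s\neq0$. The subsequence is equivariant, up to a character, under the stabilizer of the point $[v_s]$ in $SL(V)$. So $\psi_s$ is an eigenvector of this parabolic subgroup in the irreducible representation $\Sym^jV$, and is therefore a multiple of $v_s^j$. After rescaling, $\psi$ is the composite
\[
\cO^6\xrightarrow{\ (v_1^j,\dots,v_6^j)\ }\Sym^jV\otimes\cO\longrightarrow\Sym^jU.
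\]

If the vectors $v_s^j$ span $\Sym^jV$, then \eqref{eq:euler} yields
\[
\ker\psi\cong\cO^{\,6-\binom{j+2}{2}}\oplus\cO(-1)^{\binom{j+1}{2}}.
\]
They do span for $j=0,1$, and also for $j=2$ when the six points are not on a conic.

It remains to treat $j=2$ when the points lie on a conic. This conic is unique and smooth, as no three of the points are collinear. The vectors $v_s^2$ then span the kernel of a nondegenerate symmetric form $\kappa:\Sym^2V\to\CC$, and they satisfy one linear relation. By \eqref{eq:euler},
\[
\ker\psi\cong\cO\oplus\ker\big(V\otimes\cO(-1)\to\cO\big),\qquad v\otimes x\mapsto\kappa(v,x).
\]
The last map is given by three independent linear forms, so its kernel is $\Omega^1_{\PP^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lattice} gives (1), and Proposition~\ref{prop:W1} gives (2). Consider the groups $H^1(W_b(\cA_t)(a))$ with $b\geq1$ and $a\geq0$. If $t^6\neq-1$, they all vanish by Propositions~\ref{prop:W1} and~\ref{prop:Wb}, and (3) follows from Theorem~\ref{thm:criterion}. If $t^6=-1$, exactly one of them is nonzero, namely
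\[
H^1(W_2(3))=H^1(\Omega^1_{\PP^2})=\CC.
\]
By Theorem~\ref{thm:criterion}, it obstructs $m$-freeness precisely for $2\leq m\leq 3+2$. This is (4).
\end{proof}

\begin{remark}
Theorem~\ref{thm:criterion} also shows that an $m$-free arrangement of $d$ lines with $1\leq m<d/2$ is free. Indeed, if $\cA$ is not free, then $H^1(W_1(a))\neq0$ for some $a$, by Horrocks' theorem. Serre duality exchanges $a$ with $d-4-a$, so we may assume that $a\geq(d-4)/2$. Then $m\leq a+1$, and $\cA$ is not $m$-free. In particular, for at least five lines, the $2$-free member of any counterexample in order two has to be free.
\end{remark}

\section{Higher orders and rational examples}\label{sec:more}

Let $\cA$ be a line arrangement with exactly $k$ lines through a point $O$, and let $L$ be the line dual to $O$. Let $\cA'$ consist of the other lines of $\cA$, with dual set $Z'$. The sequence $0\to\cI_{Z'}(-1)\to\cI_Z\to\cO_L(-k)\to0$ gives, for $b\geq1$, an exact sequence
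\begin{equation}\label{eq:pencil}
0\longrightarrow W_{b-1}(\cA')\longrightarrow W_b(\cA)\stackrel{\rho_b}{\longrightarrow}\cG_{b-k}\longrightarrow R^1p_*q^*\cI_{Z'}(b-1).
\end{equation}
We use it twice.

\subsection{Adding a pencil}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $d=|\cA|$, and apply \eqref{eq:pencil} to $\widehat\cA$ and $O$. We claim that
\begin{equation}\label{eq:surj}
\rho_b:H^0(W_b(\widehat\cA)(a))\longrightarrow H^0(\cG_{b-k}(a))\quad\text{is surjective for }b\geq1,\ a\geq0.
\end{equation}

First let $b=1$. Every multiple point of $\widehat\cA$ other than $O$ lies on exactly one of the $k$ new lines. Hence \eqref{eq:chern} gives
\[
c_1(W_1(\widehat\cA))=1-d-k,\qquad c_2(W_1(\widehat\cA))=(k-1)+kd-(d+k-1)=d(k-1).
\]
The kernel of $\rho_1$ is $\cO(-d)$. Comparing first Chern classes, we see that the image of $\rho_1$ is $\cI_Y(1-k)$ for a finite scheme $Y$. Comparing second Chern classes, we see that $Y$ is empty. So $W_1(\widehat\cA)$ is an extension of $\cO(1-k)$ by $\cO(-d)$, and \eqref{eq:surj} holds for $b=1$.

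For general $b$ we use coordinates with $O=(0:0:1)$. In the bigraded ring $\Lambda=\CC[x,\xi]/(\sum\xi_jx_j)$, let $I$ be the ideal of functions vanishing on the fibres of $q$ over the points dual to $\widehat\cA$. Then $I_{a,b}=H^0(W_b(\widehat\cA)(a))$ for $a,b\geq0$. Restriction to the blow-up $q^{-1}(L)$ is given by the homomorphism
\[
\pi:\Lambda\longrightarrow\CC[u_1,u_2,r,z],\qquad x\mapsto(ru_2,-ru_1,z),\quad\xi\mapsto(u_1,u_2,0)
\]
to its Cox ring, where $\deg u_j=(0,1)$, $\deg r=(1,-1)$ and $\deg z=(1,0)$. Let $F(u_1,u_2)$ be the form of degree $k$ vanishing at the points of $L$ dual to the new lines. The target of \eqref{eq:surj} is the space of multiples of $F$ of bidegree $(a,b)$. It is spanned by the elements
\begin{equation}\label{eq:span}
r^jz^{a-j}g(u)F(u),\qquad 0\leq j\leq a,\quad\deg g=j+b-k\geq0.
\end{equation}

The case $b=1$ shows that $r^{k-1}F\in\pi(I)$. The derivation $\delta=\xi_2\,\partial/\partial x_1-\xi_1\,\partial/\partial x_2$ of $\Lambda$ is tangent to the fibres of $q$, so it preserves $I$. It satisfies $\pi\circ\delta=(\partial/\partial r)\circ\pi$. Hence $r^sF\in\pi(I)$ for $0\leq s\leq k-1$.

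Given an element \eqref{eq:span}, take $s=\max(k-b,0)$. Then $s\leq k-1$ and $0\leq j-s\leq\deg g$. Therefore $r^{j-s}z^{a-j}g(u)$ lies in $\pi(\Lambda)$, and its product with $r^sF$ lies in $\pi(I)$. This proves \eqref{eq:surj}.

Taking $a$ large in \eqref{eq:surj}, we see that $\rho_b$ is a surjection of sheaves. Now \eqref{eq:pencil}, \eqref{eq:surj} and \eqref{eq:Gvan} give
\[
H^1(W_b(\widehat\cA)(a))\cong H^1(W_{b-1}(\cA)(a))\qquad\text{for }b\geq1,\ a\geq0.
\]
For $b=1$ both sides vanish. For $b\geq2$, the inequalities $b\leq m+1\leq a+b$ are equivalent to $b-1\leq m\leq a+(b-1)$. So the result follows from Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Examples over $\QQ$}
The special members of the family $\cA_t$ have non-real parameters. To obtain rational counterexamples, we write $x,y,z$ for the coordinates and consider the arrangements of nine lines
\begin{align*}
\cB:\ &(y-z)(y+2z)(2y+z)(x-2y-z)(x-y-2z)\\
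&\qquad\cdot(x-y+z)(x+y-z)(x+y+2z)(2x-y-2z)=0,\\
\cC:\ &x(x-y)(x+y)(x-y-z)(y+z)z(x-z)(x+y+2z)(x-2y-z)=0.
\end{align*}
Dimca and Pokora \cite[Theorem~1.3]{DP} proved that their lattices are isomorphic, and they computed the minimal resolutions of the derivation modules. After sheafification these resolutions read
\begin{align}
&0\longrightarrow\cO(-7)\longrightarrow\cO(-4)\oplus\cO(-5)\oplus\cO(-6)\longrightarrow W_1(\cB)\longrightarrow0,\label{eq:resB}\\
&0\longrightarrow\cO(-6)^2\longrightarrow\cO(-5)^4\longrightarrow W_1(\cC)\longrightarrow0.\label{eq:resC}
\end{align}

\begin{proposition}\label{prop:nine}
The arrangement $\cC$ is $5$-free, and $\cB$ is not. Consequently, for every $m\geq5$, Question~\ref{q:main} has a negative answer for line arrangements defined over $\QQ$.
\end{proposition}

\begin{proof}
By \eqref{eq:resB} we have $H^1(W_1(\cB)(4))\cong H^2(\cO(-3))\neq0$, so $\cB$ is not $5$-free. For $\cC$ we must show that $H^1(W_b(\cC)(a))=0$ when $1\leq b\leq5$ and $a\geq5-b$. For $b=1$ this follows from \eqref{eq:resC}.

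Exactly four lines of $\cC$ pass through $O=(1:1:-1)$. The other five form the arrangement
\[
\cC':\ xz(x-z)(x+y)(x-y-z)=0,
\]
which has the triple point $X=(0:1:0)$ and otherwise only double points.

Let $b=2$, and consider \eqref{eq:pencil} for $\cC$ and $O$. Its last term is the cokernel of $U\to\bigoplus_{H\in\cC'}\cO_H$. In affine coordinates centred at a point of multiplicity $\mu$, this map is graded, and its image in degree $j\geq0$ consists of the values of the binary forms of degree $j+1$ at $\mu$ distinct points. So the cokernel is zero at the double points and has length one at $X$. Hence the image of $\rho_2$ is $\cO(-2)$ or $\cI_X(-2)$, and its twist by $a\geq2$ has no $H^1$. Next, $\cC'$ is $3$-free by the theorem of Nakashima recalled in the Introduction. Theorem~\ref{thm:criterion} then gives $H^1(W_1(\cC')(a))=0$ for $a\geq2$. Therefore $H^1(W_2(\cC)(a))=0$ for $a\geq2$.

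Let $b\geq3$, and let $Z$ be the set dual to $\cC$. It is the union of three collinear sets with $4$, $3$ and $2$ points, the first two corresponding to $O$ and $X$. Removing them in this order, we filter $\cI_Z(b)$ with quotients $\cO(b-3)$ and three sheaves of the form $\cO_L(b-4)$ on lines $L$. Thus $H^1(\cI_Z(b))=0$. Also $H^2(\cI_Z(b-1))=0$. Put $\check U=T_{\Pd^2}(-1)$. The analogue of \eqref{eq:euler} on $\Pd^2$ now gives, for $a\geq0$,
\[
H^1\big(\FF,q^*\cI_Z(b)\otimes p^*\cO(a)\big)=H^1\big(\Pd^2,\cI_Z(b)\otimes\Sym^a\check U\big)=0.
\]
By the Leray spectral sequence for $p$, this group contains $H^1(W_b(\cC)(a))$. Hence $\cC$ is $5$-free.

For $m>5$, apply Theorem~\ref{thm:shift} repeatedly, as in the proof of Corollary~\ref{cor:main}, choosing the point $O$ rational at each step.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKN} T.~Abe, M.~Cuntz, H.~Kawanoue, T.~Nozawa, \emph{Non-recursive freeness and non-rigidity of plane arrangements}, arXiv:1411.3351.

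\bibitem{AN} T.~Abe, N.~Nakashima, \emph{A characterization of high order freeness for product arrangements and answers to Holm's questions}, arXiv:1705.07417.

\bibitem{AS} C.~Anghel, R.~Stan, \emph{Terao's freeness conjecture for arrangements of 15 and 16 lines}, arXiv:2610.25868.

\bibitem{BK} M.~Barakat, L.~K\"uhne, \emph{Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture}, arXiv:2112.13065.

\bibitem{DP} A.~Dimca, P.~Pokora, \emph{A nine-line counterexample to a conjecture on the minimal degree of Jacobian relations}, arXiv:2607.01985.

\bibitem{FV} D.~Faenzi, J.~Vall\`es, \emph{Logarithmic bundles and line arrangements, an approach via the standard construction}, arXiv:1209.4934.

\bibitem{Haiman} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{HolmThesis} P.~Holm, \emph{Differential Operators on Arrangements of Hyperplanes}, Ph.D. thesis, Stockholm University, 2002.

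\bibitem{Holm} P.~Holm, \emph{Differential operators on hyperplane arrangements}, Comm. Algebra \textbf{32} (2004), 2177--2201.

\bibitem{MT} G.~Malara, H.~Tutaj-Gasi\'nska, \emph{On unexpected curves of type $(d+k,d)$}, arXiv:2109.00769.

\bibitem{MSS} F.~Monteiro, H.~N.~S\'a Earp, T.~S.~R.~Silva, \emph{Foliations, free cores, and Terao's conjecture for seventeen lines}, arXiv:2611.14689.

\bibitem{Nakashima} N.~Nakashima, \emph{High order free hyperplane arrangements in $3$-dimensional vector spaces}, arXiv:1903.03249.

\bibitem{NOS} N.~Nakashima, G.~Okuyama, M.~Saito, \emph{The freeness and minimal free resolutions of modules of differential operators of a generic hyperplane arrangement}, arXiv:1106.1759.

\bibitem{OT} P.~Orlik, H.~Terao, \emph{Arrangements of Hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{Tsujie} S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\FF_{121}$}, arXiv:2611.35004.

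\bibitem{Ziegler} G.~M.~Ziegler, \emph{Combinatorial construction of logarithmic differential forms}, Adv. Math. \textbf{76} (1989), 116--154.

\bibitem{Twenty} \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, preprint, arXiv:2612.47159.

\end{thebibliography}

\end{document}
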